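\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}

\begin{document}
\title[Local approximation of semianalytic sets]{A short proof of the local approximation theorem for semianalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two set germs are $s$-equivalent when their sections by the sphere of radius $r$ lie at Hausdorff distance $o(r^s)$. Ferrarotti, Fortuna and Wilson showed that, for every $s\geq 1$, a closed semianalytic germ is $s$-equivalent to a semialgebraic germ of the same dimension. We give a short proof, based on Noether normalization and one application of \L ojasiewicz' inequality. In positive codimension, an elementary further step gives an algebraic approximation, again of the same dimension.
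\end{abstract}

\maketitle

\section{Introduction}

The relation of $s$-equivalence was defined by Ferrarotti, Fortuna and Wilson \cite{FFW1} to compare two sets near a common point. It requires the Hausdorff distance between their sections by the sphere of radius $r$ about that point to be $o(r^s)$. They asked which germs can be replaced, up to $s$-equivalence, by germs defined by polynomials.

This is not possible for all subanalytic germs \cite{FFW2}. Algebraic approximations of every order were found in \cite{FFW1} for closed semialgebraic sets of positive codimension, and in \cite{FFW2} for certain analytic sets. The main theorem of \cite{FFW3} states that every closed semianalytic germ is $s$-equivalent to a semialgebraic one of the same dimension. In positive codimension the latter can then be replaced by an algebraic germ by \cite{FFW1}, and by an algebraic germ of the same dimension by \cite{FFW4}. For analytic germs, Bilski, Kurdyka, Parusi\'nski and Rond \cite{BKPR} obtained approximations that also preserve the topological type, by means of Popescu's approximation theorem and Zariski equisingularity.

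The proof in \cite{FFW3} truncates the equations of the set, and so has to show that the truncated equations keep enough real solutions. For this it reduces the number of equations by a transversality argument, removes horn-neighborhoods of the singular locus and of the boundary, and applies a quantitative submersion theorem to what is left. The inequalities are controlled through the geodesic distance, and the removed parts are recovered by induction on the dimension.

Here we prove the same statement (Theorem \ref{semi}) without any of these steps. Given $A=\{g_1\geq0,\dots,g_l\geq0\}$ of dimension $d$, we intersect two semialgebraic sets. The first is defined by truncating each $g_i$ and adding $\norm{x}^N$ to it. It is a thin neighborhood of $A\setminus\{O\}$, so it approximates $A$, but has dimension $n$. The second is built from the \emph{real parts of the complex roots} of truncated monic equations of $A$ over $\R^d$. It has dimension $d$ and passes very near every point of $A$, but may have parts far from $A$. In the intersection both defects disappear, and we never need to know whether a truncated equation has a real solution.

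The same two sets lead quickly to the algebraic approximation (Theorem \ref{alg}), in the dimension-preserving form of \cite[Corollary 4.3]{FFW4}. No result of \cite{FFW1,FFW2,FFW3,FFW4} is assumed.

Several of the ideas have earlier sources. Taylor truncation is combined with \L ojasiewicz' inequality in \cite{FFW2,FFW3}, and \cite{FFW3} also relaxes the equations $f=0$ to $\norm{f}^2\leq\norm{x}^{2m}$. Approximating the coefficients of monic equations over a finite projection is a familiar technique for complex analytic sets (compare \cite{Bi,BKPR}), and real parts of complex roots are a standard device in subanalytic geometry (see for instance \cite{P}). The recursion that eliminates the inequalities in Theorem \ref{alg}, together with the use of the intermediate value theorem there, is adapted from \cite{FFW1,FFW4}.

\section{Definitions and preliminary results}

All our statements concern germs at the origin $O\in\R^n$, so sets may be cut down to a small closed ball about $O$. The dimension of $A$ in a sufficiently small such ball is written $\dim_OA$. We write $d(x,A)$ for the Euclidean distance from $x$ to $A$, $\Sph_r$ for the sphere $\{\norm{x}=r\}$, and $T^kg$ for the Taylor polynomial of order $k$ of $g$ at the origin. An estimate $o(\norm{x}^s)$ \emph{on} a set refers to $x$ tending to $O$ within that set.

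\begin{defi}[\cite{FFW1,FFW3}]
Let $A,B$ be closed semianalytic sets containing $O$, and let $s\geq1$ be real. We write $A\leq_sB$ when $O$ is an isolated point of $A$, and also when $O$ is isolated in neither set and
$$\sup_{x\in A\cap \Sph_r}d(x,B\cap \Sph_r)=o(r^s)\qquad (r\to0).$$
The sets are $s$-equivalent, in symbols $A\sim_sB$, when $A\leq_sB$ and $B\leq_sA$.
\end{defi}

It is immediate from the definition that $A\sim_sB$ and $A'\sim_sB'$ imply $A\cup A'\sim_sB\cup B'$.

Besides the Tarski--Seidenberg theorem and the elementary properties of semialgebraic dimension, we use four classical facts. In each of them $A$ is a closed semianalytic set containing $O$.

\begin{enumerate}
\item[(F1)] \emph{Finiteness} (\cite{L}, \cite[\S2]{BM}). Near $O$, the set $A$ is a finite union of \emph{basic} sets, that is, sets $\{g_1\geq0,\dots,g_l\geq0\}$ with $l\geq 1$, $g_i$ analytic and $g_i(O)=0$. (An equation counts as two inequalities.)
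\smallskip

\item[(F2)] \emph{\L ojasiewicz' inequality} (\cite[\S6]{BM}). If $A=\{g_1\geq0,\dots,g_l\geq0\}$ is basic, there are $C>0$ and $\alpha\geq1$ such that near $O$
$$d(x,A)^\alpha\leq C\max\{0,-g_1(x),\dots,-g_l(x)\}.$$
This is the usual inequality for two continuous subanalytic functions with the same zeros in a closed ball.
\smallskip

\item[(F3)] \emph{Noether normalization} (\cite[\S2]{BM}, \cite[Chapters III and V]{N}). Let $d=\dim_OA$. There are orthonormal coordinates $x=(u,x_{d+1},\dots,x_n)$, $u\in\R^d$, and for each $j>d$ a polynomial $P_j(u,t)\in\R\{u\}[t]$, monic in $t$, such that $P_j(u,x_j)=0$ on $A$ near $O$.

Indeed, $A$ lies in a real analytic germ $V$ of dimension $d$, and $\R\{x\}/I(V)$ is a finite $\R\{u\}$-module for suitable independent linear forms $u_1,\dots,u_d$. Only their span matters, so they can be taken orthonormal. Then $P_j$ is an equation of integral dependence for $x_j$.
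\smallskip

\item[(F4)] \emph{Whitney's condition at a point} (\cite{L}). Near $O$, the set $A\setminus\{O\}$ is a finite union of analytic manifolds $W$ of positive dimension such that the angle between the vector $y$ and $T_yW$ tends to $0$ as $y\to O$ in $W$.
\end{enumerate}

The last fact serves only to remove the spheres from the definition of $\leq_s$. The resulting test is a form of the horn-neighborhood criterion of \cite{FFW2}; for completeness we prove it, by a standard penalization argument.

\begin{prop}\label{test}
Let $A,B$ be closed semianalytic sets containing $O$, and let $s\geq1$. If $d(x,B)=o(\norm{x}^s)$ on $A$, then $A\leq_sB$.
\end{prop}

\begin{proof}
Let $x\in A\setminus\{O\}$ be near $O$, and let $y$ be a minimum point on $B$ of
$$h(y)=\norm{x-y}+2\,\bigl|\norm{y}-\norm{x}\bigr|.$$
Comparison with a point of $B$ nearest to $x$ gives
$$\norm{x-y}\leq h(y)\leq3\,d(x,B)<\norm{x}.$$
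So it suffices to show that $\norm{y}=\norm{x}$. Since $0<\norm{y}<2\norm{x}$, (F4) provides a smooth unit speed curve in $B$ through $y$ along which the norm has derivative $>1/2$ at $y$. If $\norm{y}\neq\norm{x}$, move $y$ along this curve so that its norm approaches $\norm{x}$. The second term of $h$ decreases at a rate $>1$, while the first increases at a rate $\leq1$. This contradicts minimality.
\end{proof}

\section{Main theorems}

We begin by constructing the two sets described in the introduction.

\begin{lem}\label{thick}
Let $A=\{g_1\geq0,\dots,g_l\geq0\}$ be basic and let $s\geq1$. There are an integer $N>s$ and polynomials $p_1,\dots,p_l$ vanishing at $O$ such that:
\begin{enumerate}
\item $d(x,A)=o(\norm{x}^s)$ on the set $\{x\ |\ p_i(x)\geq-\norm{x}^N,\ i=1,\dots,l\}$;
\item if $a\in A\setminus\{O\}$ is near enough to $O$ and $\norm{x-a}\leq\norm{a}^{N+1}$, then $p_i(x)>0$ for all $i$.
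\end{enumerate}
\end{lem}

\begin{proof}
Take $C,\alpha$ as in (F2) and an even integer $N>\alpha s$. Put
$$p_i=T^Ng_i+\norm{x}^N,\qquad\text{so that}\qquad p_i=g_i+\norm{x}^N+o(\norm{x}^N).$$
On the set in (1), near $O$, we have $g_i\geq-3\norm{x}^N$ for all $i$. Hence $d(x,A)^\alpha\leq3C\norm{x}^N$, which gives (1). In (2) we have $p_i(a)\geq\frac12\norm{a}^N$. If $L$ is a Lipschitz constant for $p_i$ near $O$, then $p_i(x)\geq\frac12\norm{a}^N-L\norm{a}^{N+1}>0$.
\end{proof}

\begin{lem}\label{graphs}
Let $A$ be a closed semianalytic set with $O\in A$ and $\dim_OA=d$, and let $K$ be a positive integer. In the coordinates of \textup{(F3)} there is a finite union $Z$ of graphs of continuous semialgebraic maps $\R^d\to\R^{n-d}$ such that $d(x,Z)=o(\norm{x}^K)$ on $A$.
\end{lem}

\begin{proof}
If $d=n$, take $Z=\R^n$. Otherwise, after multiplying by powers of $t$, we may assume that the polynomials $P_j$ of (F3) have a common degree $m\geq 1$ in $t$. Replace each coefficient of $P_j$ by its Taylor polynomial of order $Km$. This gives a polynomial $Q_j\in\R[u,t]$, monic of degree $m$ in $t$. Let
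$$\xi_{j,1}(u)\leq\dots\leq\xi_{j,m}(u)$$
be the real parts of the complex roots of $Q_j(u,\cdot)$, counted with multiplicity. These functions on $\R^d$ are continuous, by continuity of the roots of a monic polynomial, and semialgebraic, by the Tarski--Seidenberg theorem. Therefore
$$Z=\bigl\{x\in\R^n\ |\ x_j\in\{\xi_{j,1}(u),\dots,\xi_{j,m}(u)\}\text{ for all }j>d\bigr\}$$
is a finite union of graphs of the required kind. Since $|t-\operatorname{Re}\zeta|\leq|t-\zeta|$ for real $t$, on $A$ we have
$$\min_k|x_j-\xi_{j,k}(u)|^m\leq|Q_j(u,x_j)|=|Q_j(u,x_j)-P_j(u,x_j)|=o(\norm{x}^{Km})$$
for every $j>d$. Taking $m$-th roots gives the estimate.
\end{proof}

\begin{teo}\label{semi}
Let $\Omega\subset\R^n$ be an open ball about $O$, let $A\ni O$ be a closed semianalytic subset of $\Omega$, and let $s\geq1$. Then $A\sim_sS$ for some closed semialgebraic set $S\subseteq\Omega$ with $\dim_OS=\dim_OA$.
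\end{teo}

\begin{proof}
The assertion passes to finite unions, so by (F1) we may assume that $A$ is basic. Let $d=\dim_OA$. If $d=0$, take $S=\{O\}$. If $d>0$, take $N,p_1,\dots,p_l$ from Lemma \ref{thick}, then take $Z$ from Lemma \ref{graphs} with $K=N+1$, and put
$$S=Z\cap\{p_1\geq0,\dots,p_l\geq0\}.$$
This is a closed semialgebraic set of dimension at most $d$. By Lemma \ref{thick}(1), $d(x,A)=o(\norm{x}^s)$ on $S$.

For each $a\in A\setminus\{O\}$ near $O$ there is $z\in Z$ with $\norm{z-a}\leq\norm{a}^{N+1}$. By Lemma \ref{thick}(2) all the $p_i$ are positive at $z$. Thus $S$ contains a neighborhood of $z$ in $Z$, and any such neighborhood has dimension $d$. Letting $a\to O$ we find that $O\in S$, that $\dim_OS=d$, and that $d(a,S)=o(\norm{a}^s)$ on $A$.

Proposition \ref{test}, applied in both directions, gives $A\sim_sS$. Finally, intersect $S$ with a closed ball about $O$ contained in $\Omega$.
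\end{proof}

In positive codimension, the inequalities $p_i\geq0$ can be absorbed into one equation.

\begin{teo}\label{alg}
In the situation of Theorem \ref{semi}, suppose that $\dim_OA<n$. Then $A\sim_sY$ for some algebraic set $Y\subset\R^n$ with $\dim_OY=\dim_OA$.
\end{teo}

\begin{proof}
As before we may assume that $A$ is basic, with $0<d=\dim_OA<n$. We keep $N$, $p_i$ and $Z$ from the previous proof, and the polynomials $Q_j$ used to define $Z$. If $\zeta_1,\dots,\zeta_m$ are the complex roots of $Q_j(u,\cdot)$, let
$$R_j(u,t)=\prod_{k,k'=1}^m\Bigl(t-\frac{\zeta_k+\zeta_{k'}}2\Bigr).$$
By the theorem on symmetric functions $R_j\in\R[u,t]$, and it is monic of degree $q=m^2$ in $t$. The conjugate of each $\zeta_k$ is again a root, so $R_j(u,x_j)=0$ on $Z$.

Put $M=(N+1)q+1$ and $M_i=3^iM$, and define
\begin{gather*}
F_0=R_n(u,x_n),\qquad F_i=F_{i-1}^2-\norm{x}^{2M_{i-1}}p_i\quad(i=1,\dots,l),\\
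Y=\{x\in\R^n\ |\ F_l(x)=0,\ R_j(u,x_j)=0\text{ for }d<j<n\}.
\end{gather*}

Let $x\neq O$ be near $O$ and let $1\leq i\leq l$. If $F_i(x)\leq\norm{x}^{M_i}$, then
$$0\leq F_{i-1}(x)^2\leq\norm{x}^{2M_{i-1}}\bigl(\norm{x}^{M_{i-1}}+p_i(x)\bigr).$$
The last factor is therefore non-negative, and it is at most $1$ because $p_i(O)=0$. Hence $p_i(x)\geq-\norm{x}^N$ and $|F_{i-1}(x)|\leq\norm{x}^{M_{i-1}}$. By descending induction we obtain
\begin{equation}\label{descent}
F_i(x)\leq0\ \Longrightarrow\ |F_0(x)|\leq\norm{x}^M\ \text{ and }\ p_1(x),\dots,p_i(x)\geq-\norm{x}^N.
\end{equation}

The case $i=l$ and Lemma \ref{thick}(1) give $d(x,A)=o(\norm{x}^s)$ on $Y$. The same case shows that $F_l$ does not vanish identically on the $x_n$-axis, since $F_0$ is monic of degree $q<M$ there. So $F_l$ does not vanish identically on any nearby parallel line. As the $R_j$ are monic, the projection $\pi(x)=u$ has finite fibers on $Y$ near $O$. Thus $\dim_OY\leq d$.

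Now let $a\in A\setminus\{O\}$ be near $O$ and put $\delta=\frac12\norm{a}^{N+1}$. By Lemma \ref{graphs} the set $Z_a=\{z\in Z\ |\ \norm{z-a}<\delta\}$ is non-empty, and $\pi(Z_a)$ is open in $\R^d$. Fix $z\in Z_a$, and let $J$ be a closed segment of length $\delta$ starting at $z$ and parallel to the $x_n$-axis. By Lemma \ref{thick}(2), all the $p_i$ are positive on $J$.

On the line containing $J$, the function $F_0$ is a monic polynomial of degree $q$ in $x_n$. Since $q$ open intervals of length $\delta/q$ cannot cover $J$, there is $w\in J$ whose last coordinate is at distance at least $\delta/(2q)$ from all the complex roots of this polynomial. We have $0<\norm{w}\leq2\norm{a}$ and $M>(N+1)q$, so, for $a$ near enough to $O$,
$$|F_0(w)|\geq\Bigl(\frac{\delta}{2q}\Bigr)^q>(2\norm{a})^M\geq\norm{w}^M.$$
By \eqref{descent}, $F_i(w)>0$ for $i=1,\dots,l$. If $F_{i-1}$ vanishes at a point of $J$, then $F_i\leq0$ at that point, and so $F_i$ also has a zero in $J$. Starting from $F_0(z)=0$, we reach a zero $y\in J$ of $F_l$.

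The points $y$ and $z$ differ only in the last coordinate. Hence $y\in Y$ and $\pi(y)=\pi(z)$, while $\norm{y-a}\leq\norm{a}^{N+1}$. It follows that $O\in Y$ and $d(a,Y)=o(\norm{a}^s)$ on $A$, so that $A\sim_sY$ by Proposition \ref{test}. It also follows that the projection of $Y\cap\{\norm{x}\leq2\norm{a}\}$ contains the non-empty open set $\pi(Z_a)$. Letting $a\to O$, we conclude that $\dim_OY=d$.
\end{proof}

\end{document}
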